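\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title{Tingley's problem for quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Tingley's problem has a negative answer for quasi-Banach spaces. For every $\varepsilon>0$ there are two separable quasi-Banach spaces, with modulus of concavity less than $1+\varepsilon$, whose unit spheres are isometric although the spaces are not even isomorphic. Moreover, every separable Banach space of dimension at least three, and every Schatten class $C_p(\ell_2)$ with $0<p<\infty$, carries two quasi-norms, arbitrarily close to the given one, which are not isometric but have isometric unit spheres. On the positive side, the extension theorem holds as soon as one of the two spaces is a Banach space. Our quasi-norms come from a transfinite construction, and the problem for continuous quasi-norms is left open.
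\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

How much of a space can be read from the distances between its unit vectors? Write $S(X)$ for the unit sphere of $X$. In 1987 D. Tingley \cite{Ting} asked whether every surjective isometry $\Delta:S(X)\to S(Y)$ between the spheres of two Banach spaces is the restriction of a real linear isometry. The question is a sharpening of the Mazur--Ulam theorem, in which the isometry is given on the whole space.\smallskip

For a long time the question was studied one class at a time. Positive answers were obtained for the spaces $\ell_p(\Gamma)$ \cite{Ding}, for preduals of von Neumann algebras \cite{Mori}, for unital C$^*$-algebras \cite{MO} and for two-dimensional spaces \cite{Ban}. F.J. Fern\'andez-Polo, E. Jord\'a and A.M. Peralta \cite{FJP} treated the Schatten classes $C_p(H)$ with $1<p<\infty$, and J. Huang and Y. Zhu \cite{HZ2} the Haagerup $L_p$-spaces in the same range. In September 2026 a preprint of OpenAI \cite{OAI} gave a positive answer for arbitrary Banach spaces.\smallskip

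The Schatten scale does not stop at $p=1$, and neither does the phenomenon. Huang and Zhu \cite{HZ1} proved that the theorem of \cite{FJP} remains true for $0<p<1$, where $C_p(H)$ is only a quasi-Banach space. The Mazur--Ulam theorem also needs no convexity: it holds for all quasi-norms (see \cite{Rol} and Remark \ref{r MU} below). The argument of \cite{OAI}, on the other hand, rests on supporting functionals and on equality in the triangle inequality. It is therefore natural to ask whether Tingley's problem, like the Mazur--Ulam theorem, has a positive answer for all quasi-Banach spaces.\smallskip

In this paper we show that it does not, and that the sphere need not even determine the isomorphic type of the space. Our main result (Theorem \ref{t main}) provides two separable quasi-Banach spaces which are not isomorphic and have isometric unit spheres. Their modulus of concavity can be taken as close to $1$ as we wish. If separability is dropped, both spaces can be taken isomorphic to Banach spaces. We also prove that counterexamples accumulate at the classical spaces: they occur among arbitrarily small perturbations of the norm of any separable Banach space of dimension at least three, and of any Schatten class $C_p(\ell_2)$ (Theorem \ref{t perturbation} and Corollary \ref{c Schatten}). So the theorems of \cite{FJP,HZ1,OAI} all fail after an arbitrarily small change of the two quasi-norms. Both must be changed in \cite{OAI}, for we deduce from it that the extension theorem survives when just one of the spaces is a Banach space (Proposition \ref{p positive}).\smallskip

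The scope of these results should be stated plainly. We use the standard definition of a quasi-norm, which does not include continuity. Our quasi-norms are built with the axiom of choice, and we obtain no continuity for them. In particular, \emph{we do not decide Tingley's problem for continuous quasi-norms, or for $p$-norms}. What the examples show is that a positive answer there would have to make real use of such a hypothesis, unlike the Mazur--Ulam theorem.\smallskip

The construction has two ingredients. The first is the triangular map $(a,z)\mapsto a+\sigma(z)$ attached to a Lipschitz section $\sigma$ of a quotient map. It was used by I. Aharoni and J. Lindenstrauss \cite{AL}, by G. Godefroy and N.J. Kalton \cite{GK}, and by F. Albiac and Kalton \cite{AK} to produce Lipschitz equivalent spaces which are not isomorphic. The second is a selection principle (Proposition \ref{p selection}) which turns such a map into an exact isometry between two spheres. We choose one pair of antipodal points on each line, by a recursion in the style of Mazurkiewicz's two-point set \cite{Maz}. The points are chosen so that the conditions imposed on the quasi-norm by different chords never concern the same line.

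\section{The results}

All vector spaces are real; complex spaces are regarded as real ones. A \emph{line} is a one-dimensional linear subspace, and $\cc$ is the cardinality of the continuum. A map $\Psi$ between vector spaces is \emph{homogeneous} if $\Psi(tx)=t\Psi(x)$ for all $x$ and all $t\in\R$.\smallskip

A \emph{quasi-norm} on $X$ is a function $N:X\to[0,\infty)$, vanishing only at $0$, such that $N(tx)=|t|N(x)$ and, for some constant $\kappa$,
$$N(x+y)\leq \kappa\,\big(N(x)+N(y)\big)\qquad (x,y\in X).$$
The least such $\kappa$ is the \emph{modulus of concavity}. If $0<p\leq 1$ and $N^p$ is subadditive, then $N$ is a \emph{$p$-norm}, and $\kappa\leq 2^{1/p-1}$. By the Aoki--Rolewicz theorem every quasi-norm is equivalent to a $p$-norm for some $p$, so it defines a metrizable vector topology. When this topology is complete we speak of a \emph{quasi-Banach space}, or of a \emph{$p$-Banach space} if $N$ is a $p$-norm. See \cite{KPR} for these notions. An absolutely homogeneous function which is equivalent to a quasi-norm is again a quasi-norm.\smallskip

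We put $S(X,N)=\{x\in X:N(x)=1\}$. A map $\Delta$ from a subset of $(X,N)$ into $(Y,N')$ is an \emph{isometry} if $N'(\Delta x-\Delta y)=N(x-y)$ for all $x,y$ in its domain.

\begin{remark}\label{r MU}
Every surjective isometry $f:(X,N)\to (Y,N')$ between quasi-normed spaces is affine, with no continuity assumption on $N$ or $N'$. Results of this kind go back to S. Rolewicz \cite{Rol}, and the proof of J. V\"ais\"al\"a \cite{Vai} applies without change. We recall it.

Fix $a,b\in X$, let $m=(a+b)/2$, and let $\psi(x)=2m-x$. Let $G$ be the group of surjective isometries of $X$ fixing $a$ and $b$. The number $s=\sup_{g\in G}N(gm-m)$ is at most $2\kappa N(a-m)$. If $g\in G$, then $g'=\psi g^{-1}\psi g\in G$ and
$$N(g'm-m)=N(\psi gm-gm)=2N(gm-m).$$
Hence $s=0$. If $\psi'$ is the reflection of $Y$ in $(f(a)+f(b))/2$, then $\psi f^{-1}\psi' f\in G$. So $\psi'$ fixes $f(m)$, that is, $f$ preserves midpoints. Being continuous, it is affine.
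\end{remark}

We begin with the positive result. It rests on the following theorem.

\begin{theorem}[\cite{OAI}]\label{t OAI}
Every surjective isometry between the unit spheres of two non-zero real Banach spaces extends to a surjective linear isometry.
\end{theorem}

\begin{proposition}\label{p positive}
Let $X\neq\{0\}$ be a Banach space, let $(Y,N)$ be any quasi-normed space, and let $\Delta:S(X)\to S(Y,N)$ be a surjective isometry. Then $N$ is a complete norm, and $\Delta$ extends to a surjective linear isometry.
\end{proposition}

\begin{proof}
Write $S=S(Y,N)$. Since $S(X)$ is complete, $S$ is complete, and hence closed in $Y$. We claim that $N$ is continuous. This is clear at $0$. If $u_n\to u\neq 0$, the numbers $N(u_n)$ are eventually bounded above and away from $0$. If $c$ is one of their limit points, then $u/c$ is a limit point of the vectors $u_n/N(u_n)\in S$. Thus $u/c\in S$ and $c=N(u)$, which proves the claim.

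Suppose that $N(a)\leq1$ and $N(b)\leq 1$, and that $N>1$ somewhere on the segment $[a,b]$. By continuity there is a subsegment $[y_1,y_2]$ with $y_1,y_2\in S$ such that $N>1$ at all its interior points. At the midpoint this gives $N(y_1-(-y_2))>2$. That is impossible, because $y_1,-y_2\in S$ and $S(X)$ has diameter $2$.

So the set $\{N\leq 1\}$ is convex and $N$ is a norm. It is complete because its sphere is complete. Theorem \ref{t OAI} finishes the proof.
\end{proof}

We now describe the framework of the counterexamples. Let $\beta:Y\to Z$ be a linear surjection with kernel $A$, and let $\sigma:Z\to Y$ be a homogeneous map with $\beta\sigma(z)=z$ for all $z$. Put $X=A\oplus Z$, regard $A$ as a subspace of $X$, and let $\pi:X\to Z$ be the projection. The map
$$\Phi:X\to Y,\qquad \Phi(a,z)=a+\sigma(z),$$
is a homogeneous bijection. Its failure to be additive is measured by
$$w(z,z')=\sigma(z)-\sigma(z')-\sigma(z-z')\in A.$$
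Indeed, a direct computation gives
\begin{equation}\label{eq Phi}
\Phi(x)-\Phi(y)=\Phi\big(x-y+w(\pi x,\pi y)\big)\qquad (x,y\in X).
\end{equation}
By homogeneity, $w(z,z')=0$ when $z$ and $z'$ are linearly dependent, and
\begin{equation}\label{eq sym}
w(z',z)=w(-z,-z')=-w(z,z').
\end{equation}

We say that $\sigma$ is \emph{generic} if for all linearly independent $z,z'\in Z$ one of the following holds:
\begin{itemize}
\item $w(rz,z')=0$ for every $r>0$;
\item for all $b,c\in A$, the equation $w(rz,z')=b+rc$ has only finitely many solutions $r>0$.
\end{itemize}

From here until the end of Proposition \ref{p selection} we make the following assumptions.
\begin{enumerate}[(H1)]
\item The space $X$ has cardinality $\cc$, and $\sigma$ is generic.
\item The spaces $X$ and $Y$ carry quasi-norms, both denoted by $|\cdot|$, and there is $\lambda>1$ such that
$$\lambda^{-1}|x-y|\leq|\Phi(x)-\Phi(y)|\leq\lambda|x-y|\qquad (x,y\in X).$$
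\end{enumerate}

Let $T\subset X$ be a symmetric set. If $x,y\in T$ and $w=w(\pi x,\pi y)\neq 0$, we call
$$L(x,y)=\{\pm(x-y),\ \pm(x-y+w)\}$$
a \emph{link} of $T$. The vectors $x-y$ and $x-y+w$ are different and have the same non-zero image under $\pi$. So each link lies on exactly two lines. By \eqref{eq sym},
\begin{equation}\label{eq links}
L(x,y)=L(y,x)=L(-x,-y).
\end{equation}
By \eqref{eq Phi} and (H2), any two vectors $u,u'$ of the same link satisfy
\begin{equation}\label{eq ratio}
\lambda^{-2}|u|\leq|u'|\leq\lambda^{2}|u|.
\end{equation}

In view of \eqref{eq Phi}, we look for a quasi-norm which is constant on each link of its own unit sphere. We call a symmetric set $T$ \emph{admissible} if:
\begin{enumerate}[$(a)$]
\item $\lambda^{-3}\leq|x|\leq\lambda^{3}$ for all $x\in T$, and each line contains at most one pair $\pm x$ of points of $T$;
\item no line meets two different links of $T$;
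\item if some line meets both $T$ and a link $L$ of $T$, then $tL\subset T$ for some $t>0$.
\end{enumerate}
The empty set is admissible, and so is the union of any increasing chain of admissible sets. The next lemma is the inductive step.

\begin{lemma}\label{l step}
Let $T$ be an admissible set of cardinality less than $\cc$, and let $\ell$ be a line which does not meet $T$. Let $K$ be the link of $T$ which meets $\ell$, if there is one. Otherwise let $K=\{\pm u\}$ for some $u\in\ell\setminus\{0\}$. Then $T\cup rK$ is admissible for infinitely many $r>0$.
\end{lemma}

\begin{proof}
Write $K=\{\pm u_j:j\in J\}$, where $J=\{1\}$ or $J=\{1,2\}$, $u_1\in\ell$, and all the $u_j$ have the same image $z$ under $\pi$. No line through a point of $K$ meets $T$. For $J=\{1,2\}$ this follows from $(c)$, because $\ell$ does not meet $T$.

We restrict $r$ to the interval $I$ defined by $\lambda^{-1}<r|u_1|<1$. By \eqref{eq ratio}, the set $T_r=T\cup rK$ then satisfies $(a)$.\smallskip

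Let $T^\circ$ be the set of those $y\in T$ for which $r\mapsto w(rz,\pi y)$ does not vanish identically on $(0,\infty)$. For $y\in T^\circ$, the vectors $z$ and $\pi y$ are linearly independent. Two points of $rK$ have dependent images under $\pi$, so they produce no link. Hence, by \eqref{eq links}, every link of $T_r$ which is not a link of $T$ has the form $L(ru_j,y)$ with $j\in J$ and $y\in T^\circ$. We call these the new links. They consist, up to sign, of vectors of the form
$$v_{j,y,\theta}(r)=ru_j-y+\theta\,w(rz,\pi y),\qquad j\in J,\ y\in T^\circ,\ \theta\in\{0,1\}.$$
Note that $\pi v_{j,y,\theta}(r)=rz-\pi y\neq 0$. We claim that, for all $r\in I$ outside a set of cardinality less than $\cc$, the following hold:
\begin{enumerate}[(i)]
\item no $v_{j,y,\theta}(r)$ lies on a line which meets $T$, $K$, or a link of $T$;
\item the vectors $v_{j,y,\theta}(r)$ with different indices span different lines.
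\end{enumerate}

There are fewer than $\cc$ indices, and fewer than $\cc$ lines in (i). So it is enough to show that each individual requirement fails for only finitely many $r$.

For (i), fix a line $m$. If $v_{j,y,\theta}(r)\in m$, then $rz-\pi y\in\pi(m)$. The vectors $rz-\pi y$ for two different values of $r$ are linearly independent, while $\dim\pi(m)\leq1$. So this happens for at most one $r$.

For (ii), suppose that $v_{j,y,\theta}(r)$ and $v_{j',y',\theta'}(r)$ span the same line, the indices being different. Put $\zeta=\pi y$ and $\zeta'=\pi y'$.

Assume first that $\zeta\neq\zeta'$. In the exterior square of $Z$ we have
$$0=(rz-\zeta)\wedge(rz-\zeta')=r\,z\wedge(\zeta-\zeta')+\zeta\wedge\zeta'.$$
If this held for two values of $r$, we would get $\zeta'=\zeta+cz$ with $c\neq0$, and then $0=\zeta\wedge\zeta'=c\,\zeta\wedge z$. This contradicts the independence of $z$ and $\zeta$.

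Assume next that $\zeta=\zeta'$. The two vectors then have the same non-zero image under $\pi$, so they are equal:
$$r(u_j-u_{j'})-(y-y')+(\theta-\theta')\,w(rz,\zeta)=0.$$
Here $u_j-u_{j'}$ and $y-y'$ belong to $A$. If $\theta=\theta'$, then $(j,y)\neq(j',y')$, and there is at most one solution $r$. If $\theta\neq\theta'$, there are only finitely many, because $\sigma$ is generic and $y\in T^\circ$. This proves the claim.\smallskip

Fix $r\in I$ satisfying (i) and (ii). These two conditions, together with $(b)$ for $T$, give $(b)$ for $T_r$.

It remains to check $(c)$. By (i), a line which meets a new link does not meet $T_r$. Let $L$ be a link of $T$, and let $m$ be a line meeting both $L$ and $T_r$. If $m$ meets $T$, we apply $(c)$ for $T$. Otherwise $m$ meets $K$. The definition of $K$ and $(b)$ then force $L=K$, and $rK\subset T_r$.
\end{proof}

We can now prove the selection principle. A homogeneous bijection $\Psi$ of $X$ permutes the lines, and we say that it \emph{moves} $\ell$ if $\Psi(\ell)\neq\ell$.

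\begin{proposition}\label{p selection}
Assume {\rm(H1)} and {\rm(H2)}. There are quasi-norms $N$ on $X$ and $N'=N\circ\Phi^{-1}$ on $Y$ such that
$$\lambda^{-4}|x|\leq N(x)\leq\lambda^{4}|x|,\qquad \lambda^{-4}|y|\leq N'(y)\leq\lambda^{4}|y|\qquad(x\in X,\ y\in Y),$$
and such that $\Phi$ restricts to a surjective isometry $S(X,N)\to S(Y,N')$.

Moreover, let $\mathcal{P}$ be a family of at most $\cc$ homogeneous bijections of $X$, each of which moves $\cc$ lines. Then $N$ can be chosen so that $N\circ\Psi\neq N$ for every $\Psi\in\mathcal{P}$.
\end{proposition}

\begin{proof}
Enumerate the lines of $X$ as $(\ell_\alpha)_{\alpha<\cc}$, allowing repetitions. If $\mathcal{P}$ is not empty, enumerate it in the same way as $(\Psi_\alpha)_{\alpha<\cc}$. We build an increasing chain of admissible sets, starting from the empty set, taking unions at limit stages, and adding finitely many points at each step. At every stage $\alpha<\cc$ the current set therefore has cardinality less than $\cc$.

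At step $\alpha$ we first use Lemma \ref{l step}, if necessary, to ensure that the current set meets $\ell_\alpha$. If $\mathcal P$ is not empty, we then choose a line $\ell$ moved by $\Psi_\alpha$ such that neither $\ell$ nor $\Psi_\alpha(\ell)$ meets the current set or one of its links. This is possible because fewer than $\cc$ lines are excluded. Lemma \ref{l step}, applied to $\Psi_\alpha(\ell)$, adds a single pair $\pm x'$ on that line. A second application, to $\ell$, adds a point $x\in\ell$. As there are infinitely many choices, we may assume that $\Psi_\alpha(x)\neq\pm x'$.\smallskip

The union $T$ of the chain is admissible and meets every line in exactly one pair $\pm x$. Define $N(tx)=|t|$ for $x\in T$ and $t\in\R$. By $(a)$,
$$\lambda^{-3}|x|\leq N(x)\leq\lambda^3|x|\qquad(x\in X).$$
So $N$ is a quasi-norm, and $S(X,N)=T$. Taking $y=0$ in (H2) gives the estimate for $N'$, which is therefore a quasi-norm as well. Clearly $\Phi(T)=S(Y,N')$.

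Since every line meets $T$, condition $(c)$ shows that $N$ is constant on each link of $T$. By \eqref{eq Phi}, for all $x,y\in T$,
$$N'\big(\Phi(x)-\Phi(y)\big)=N\big(x-y+w(\pi x,\pi y)\big)=N(x-y).$$
Finally, the point $x$ chosen at step $\alpha$ satisfies $N(x)=1\neq N(\Psi_\alpha x)$.
\end{proof}

Our first application concerns perturbations of a given space.

\begin{theorem}\label{t perturbation}
Let $0<p\leq1$, and let $(E,\|\cdot\|)$ be a separable $p$-Banach space of dimension at least three whose dual separates points. For every $\varepsilon>0$ there are quasi-norms $N$ and $N'$ on $E$ such that:
\begin{enumerate}[$(1)$]
\item $N(x)$ and $N'(x)$ lie between $(1+\varepsilon)^{-1}\|x\|$ and $(1+\varepsilon)\|x\|$ for all $x\in E$;
\item the spheres $S(E,N)$ and $S(E,N')$ are isometric;
\item the spaces $(E,N)$ and $(E,N')$ are not isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
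Choose $e\in E$ and $\varphi\in E^*$ with $\varphi(e)=1$. Put $A=\R e$ and $Z=\ker\varphi$. We take $X=Y=E=A\oplus Z$ with the given $p$-norm, and $\beta=\pi$, the projection onto $Z$.

The open sets $\{x:\psi(x)\neq0\}$, $\psi\in E^*$, cover the separable metrizable space $E\setminus\{0\}$. Hence countably many functionals $\psi_n$ of norm at most one separate the points of $E$. The operator $R:Z\to\ell_2$ given by $Rz=(2^{-n}\psi_n(z))_n$ is bounded and injective. Since $\dim Z\geq2$, we can choose orthonormal vectors $v_0,v_1\in R(Z)$. Define
$$h(v)=\frac{\langle v,v_0\rangle^3}{\|v\|_2^2}\quad(v\in\ell_2\setminus\{0\}),\qquad h(0)=0.$$
This function is homogeneous. It is Lipschitz, since its gradient has norm at most $5$. It is not additive on $R(Z)$, because $h(v_0)=1$, $h(v_1)=0$ and $h(v_0+v_1)=1/2$. For $\eta>0$ put
$$\sigma(z)=z+\eta\,h(Rz)\,e,\qquad\hbox{so that}\qquad\Phi(x)=x+\eta\,h(R\pi x)\,e.$$
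The map $\Phi$ is not linear. The Lipschitz constant of $\Phi-\mathrm{Id}$ tends to $0$ with $\eta$. So for small $\eta$ condition (H2) holds with some $\lambda>1$ such that $\lambda^4\leq1+\varepsilon$.\smallskip

Let us check that $\sigma$ is generic. If $z,z'$ are independent, then $k(r)=h(rRz-Rz')$ is a rational function without real poles, and
$$w(rz,z')=\eta\,\big(r\,h(Rz)-h(Rz')-k(r)\big)\,e.$$
If the left-hand side agrees with an affine function of $r$ at infinitely many points, then $k$ is affine on $\R$. Now $k(0)=-h(Rz')$, and $k(r)/r\to h(Rz)$ as $r\to\infty$. Therefore $k(r)=r\,h(Rz)-h(Rz')$, and $w(rz,z')=0$ for all $r$. As $E$ has cardinality $\cc$, condition (H1) holds.\smallskip

Let $\mathcal{P}$ consist of the maps $\Psi=\Phi^{-1}U$, where $U$ is a linear homeomorphism of $E$. By separability there are at most $\cc$ of them. We claim that each one moves $\cc$ lines. The set of $x$ for which $x$ and $\Psi x$ are independent is open, so it suffices to show that it is not empty.

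If it were empty, we would have $Ux=t(x)\Phi(x)$ for all $x\neq0$, with non-zero scalars $t(x)$. Then $\pi Ux=t(x)\pi x$. So $\pi U$ vanishes on $A$ and induces a linear map of $Z$ having every non-zero vector as an eigenvector. Consequently $t(x)$ equals a constant $t_0$ whenever $\pi x\neq0$. By continuity $\Phi=U/t_0$ on $E$, which is false. This proves the claim.\smallskip

Proposition \ref{p selection} now gives $N$ and $N'$ satisfying $(1)$ and $(2)$. If $(3)$ failed, Remark \ref{r MU} would provide a surjective linear isometry $U:(E,N)\to(E,N')$. It would be a homeomorphism of $E$ with $N\circ\Phi^{-1}U=N'\circ U=N$, contrary to the choice of $N$.
\end{proof}

The theorem covers every separable Banach space of dimension at least three, for example Euclidean $3$-space. It also covers the Schatten classes, whose points are separated by the matrix entries.

\begin{corollary}\label{c Schatten}
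Let $H$ be a separable complex Hilbert space with $\dim H\geq2$, and let $0<p<\infty$ and $\varepsilon>0$. There are two quasi-norms on the real vector space $C_p(H)$, both within a factor $1+\varepsilon$ of $\|\cdot\|_p$, and a surjective isometry between their unit spheres which has no real linear extension.
\end{corollary}

\begin{proof}
A real linear extension of the sphere isometry in Theorem \ref{t perturbation}$(2)$ would be a surjective isometry between the two spaces, by homogeneity. This is excluded by $(3)$.
\end{proof}

To obtain spaces which are not isomorphic we use free spaces, following \cite{GK,AK}. Let $(M,d)$ be a metric space with base point $0$, and let $0<p\leq1$. Consider the vector space with basis $\{\delta(x):x\in M\setminus\{0\}\}$, and put $\delta(0)=0$. A \emph{molecule} is a vector of the form $(\delta(x)-\delta(y))/d(x,y)$ with $x\neq y$. Set
$$\|\mu\|_{\F_p}=\inf\Big\{\Big(\sum_j|t_j|^p\Big)^{1/p}:\ \mu=\sum_jt_jm_j\Big\},$$
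the infimum being taken over all finite representations by molecules $m_j$. For $p=1$ this is the Arens--Eells norm. For $p<1$ it is a $p$-norm which dominates that norm. The completion is denoted by $\F_p(M)$. We shall use the following standard facts.
\begin{itemize}
\item Each $\mu\in\F_p(M)$ is the sum of a series $\sum_jt_jm_j$ of multiples of molecules, with $\sum_j|t_j|^p\leq\|\mu\|_{\F_p}^p+1$.
\item A Lipschitz map from $M$ into a $p$-Banach space, vanishing at $0$, extends to a bounded operator on $\F_p(M)$. In particular there is a canonical contraction $\iota:\F_p(M)\to\F_1(M)$.
\item If $0\in M_0\subset M$, then $\F_1(M_0)$ is isometrically a subspace of $\F_1(M)$.
\end{itemize}

The next lemma is in the spirit of the failure of the lifting property discovered in \cite{AK}, and we make no claim of novelty for its statement. We give a short proof, based on the following theorem of J. Fakcharoenphol, S. Rao and K. Talwar \cite{FRT}, combined with A. Gupta's removal of additional vertices \cite{Gup}.

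\begin{theorem}[\cite{FRT,Gup}]\label{t FRT}
There is a constant $C_0$ with the following property. For every metric space $(M_0,d)$ with $n\geq2$ points there is a random weighted tree $\tau$ with vertex set $M_0$ whose path metric $d_\tau$ satisfies
$$d(x,y)\leq d_\tau(x,y)\quad\hbox{and}\quad\mathbb{E}\,d_\tau(x,y)\leq C_0\,(\log n)\,d(x,y)\qquad(x,y\in M_0).$$
\end{theorem}

\begin{lemma}\label{l no Hilbert}
If $0<p<1$, then no complemented subspace of $\F_p(M)$ is isomorphic to $\ell_2$.
\end{lemma}

\begin{proof}
Suppose that $U:\ell_2\to\F_p(M)$ and $P:\F_p(M)\to\ell_2$ are bounded operators with $PU=\mathrm{Id}$. Let $(e_i)$ be the canonical basis of $\ell_2$, and fix $k\geq2$.

For $i\leq k$ write $Ue_i=\sum_jt_{ij}m_{ij}$, where the $m_{ij}$ are molecules, $|t_{ij}|$ is non-increasing in $j$, and $\sum_j|t_{ij}|^p\leq B:=\|U\|^p+1$. Then $|t_{ij}|\leq(B/j)^{1/p}$. Since $p<1$, there is an integer $q=O(k^{p/(1-p)})$ such that $\sum_{j>q}|t_{ij}|\leq1/k$ for all $i\leq k$. Put $\mu_i=\sum_{j\leq q}t_{ij}m_{ij}$. Then
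$$\|P\mu_i-e_i\|_2\leq\|P\|/k,\qquad\|\mu_i-\iota Ue_i\|_{\F_1}\leq1/k.$$
It follows that, for every choice of signs $\epsilon_i$,
\begin{equation}\label{eq two bounds}
\sum_{i\leq k}\langle P\mu_i,e_i\rangle\geq k-\|P\|,\qquad
\Big\|\sum_{i\leq k}\epsilon_i\mu_i\Big\|_{\F_1}\leq\|U\|\sqrt{k}+1.
\end{equation}
All the $\mu_i$ are supported on a set $M_0\ni0$ with $n\leq2kq+1$ points, so $\log n=O(\log k)$.\smallskip

Let $\tau$ be the random tree given by Theorem \ref{t FRT}. Orient its edges $f=(f^-,f^+)$, and write $|f|=d_\tau(f^-,f^+)$. Each $\mu\in\F_1(M_0)$ has a unique expansion
$$\mu=\sum_fc_f(\mu)\,\big(\delta(f^+)-\delta(f^-)\big),$$
and the coefficients $c_f$ are linear. For $\mu=\delta(x)-\delta(y)$ we have $\sum_f|f|\,|c_f(\mu)|=d_\tau(x,y)$. By the definition of the Arens--Eells norm,
\begin{equation}\label{eq tree}
\mathbb{E}_\tau\sum_f|f|\,|c_f(\mu)|\leq C_0\,(\log n)\,\|\mu\|_{\F_1}\qquad(\mu\in\F_1(M_0)).
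\end{equation}
Moreover, $\|P(\delta(f^+)-\delta(f^-))\|_2\leq\|P\|\,|f|$. The Cauchy--Schwarz and Khintchine inequalities now give, for each $\tau$,
\begin{align*}
\sum_{i\leq k}\langle P\mu_i,e_i\rangle
&\leq\|P\|\sum_f|f|\Big(\sum_{i\leq k}c_f(\mu_i)^2\Big)^{1/2}\\
&\leq\sqrt2\,\|P\|\;\mathbb{E}_\epsilon\sum_f|f|\,\Big|c_f\Big(\sum_{i\leq k}\epsilon_i\mu_i\Big)\Big|.
\end{align*}
Averaging over $\tau$ and using \eqref{eq two bounds} and \eqref{eq tree}, we obtain $k-\|P\|=O(\sqrt{k}\log k)$. This is false for large $k$.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{t main}
Let $\varepsilon>0$.
\begin{enumerate}[$(1)$]
\item There are separable quasi-Banach spaces $(X,N)$ and $(Y,N')$, with modulus of concavity less than $1+\varepsilon$, such that $S(X,N)$ and $S(Y,N')$ are isometric but $X$ and $Y$ are not isomorphic.
\item There are non-separable quasi-Banach spaces with the same properties whose quasi-norms are within a factor $1+\varepsilon$ of norms.
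\end{enumerate}
\end{theorem}

\begin{proof}
For $(1)$, choose $p<1$ with $2^{1/p-1}<1+\varepsilon$ and let $Z=\ell_2$. For $(2)$, let $p=1$ and let $Z$ be a Hilbert space of density $\aleph_1$. In both cases put $Y=\F_p(Z)$. Let $\beta:Y\to Z$ be the contraction with $\beta\delta(z)=z$, and let $A=\ker\beta$ and $X=A\oplus Z$. These spaces have cardinality $\cc$, and they are separable in case $(1)$.\smallskip

For a unit vector $u\in Z$, let $m(u)$ be the molecule $(\delta(u)-\delta(-u))/2$. Define $\sigma(0)=0$ and
$$\sigma(z)=\|z\|\,m(\hat z),\qquad\hat z=z/\|z\|\quad(z\neq0).$$
Then $\sigma$ is homogeneous and $\beta\sigma(z)=z$. For $z,z'\neq0$ we have
$$\sigma(z)-\sigma(z')=\big(\|z\|-\|z'\|\big)\,m(\hat z)+\|z'\|\,\big(m(\hat z)-m(\hat z')\big).$$
We also have $\|m(\hat z)-m(\hat z')\|_{\F_p}^p\leq2^{1-p}\|\hat z-\hat z'\|^p$ and $\|z'\|\,\|\hat z-\hat z'\|\leq2\|z-z'\|$. Hence
\begin{equation}\label{eq Lip}
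\|\sigma(z)-\sigma(z')\|_{\F_p}^p\leq3\,\|z-z'\|^p.
\end{equation}
This inequality is obvious when $z$ or $z'$ is $0$.\smallskip

The section $\sigma$ is generic. Indeed, let $z,z'$ be independent, and suppose that $w(rz,z')=b+rc$ for three values $r_1,r_2,r_3$. Since
$$w(rz,z')=r\sigma(z)-\sigma(z')-\sigma(rz-z'),$$
the three vectors $\sigma(r_iz-z')$ lie on an affine line, so they are linearly dependent. But the vectors $r_iz-z'$ span three different lines of $Z$. Their images under $\sigma$ are therefore non-zero and disjointly supported, a contradiction. Thus (H1) holds.\smallskip

For $\eta>0$, equip $X$ and $Y$ with the complete $p$-norms
$$|(a,z)|=\big(\eta\|a\|_{\F_p}^p+\|z\|^p\big)^{1/p},\qquad|y|=\big(\eta\|y\|_{\F_p}^p+\|\beta y\|^p\big)^{1/p}.$$
The second is equivalent to $\|\cdot\|_{\F_p}$. Let $x=(a,z)$ and $x'=(a',z')$. Then $\beta(\Phi x-\Phi x')=z-z'$. By \eqref{eq Lip}, the numbers $\|\Phi x-\Phi x'\|_{\F_p}^p$ and $\|a-a'\|_{\F_p}^p$ differ by at most $3\|z-z'\|^p$. So (H2) holds with $\lambda=(1+3\eta)^{1/p}$.

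Proposition \ref{p selection} yields quasi-norms $N$ and $N'$ with isometric unit spheres, each within a factor $\lambda^4$ of a complete $p$-norm. Their moduli of concavity are at most $\lambda^8\,2^{1/p-1}$. This is less than $1+\varepsilon$ when $\eta$ is small.\smallskip

It remains to see that $X$ and $Y$ are not isomorphic. The space $X$ contains $Z$ as a complemented subspace. In case $(1)$, Lemma \ref{l no Hilbert} shows that $Y$ has no such subspace. In case $(2)$ we use the theorem of Godefroy and Kalton \cite[Section 4]{GK} that, for every Banach space $Z$, all weakly compact subsets of $\F_1(Z)$ are separable. It shows that $Y$ contains no isomorphic copy of a non-separable Hilbert space.
\end{proof}

\end{document}
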